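\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathrm T}
\newcommand{\M}{\mathrm M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Endpoint estimates for multipliers of critical variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

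\begin{abstract}
Fourier multipliers with uniformly bounded quadratic variation on the dyadic intervals are bounded on $L^p(\R)$, $1<p<\infty$, by a theorem of Coifman, Rubio de Francia and Semmes. For bounded $q$-variation with $q<2$, Tao and Wright proved that they also map $H^1$ and, locally, $L\sqrt{\log L}$ into $L^{1,\infty}$. We show that both endpoint estimates fail for $q=2$, and we locate the threshold: when variation is measured with the gauge $t^2\log^a(1/t)$, each estimate holds for all symbols if and only if $a>1$. For quadratic variation we obtain a substitute estimate on $L(\log L)^r$, $r>1$.

The positive results come from a multi-frequency projection lemma that treats all levels of oscillation of the symbol at once. The counterexample is built on a binary tree of dyadic intervals.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $m$ be a bounded function on $\R$ and let $\T_m$ be the operator defined by $\widehat{\T_mf}=m\widehat f$. This article concerns the behavior of $\T_m$ near $L^1$ when only the oscillation of $m$ on the dyadic intervals $\pm(2^j,2^{j+1})$, $j\in\Z$, is under control. Two definitions make the problem precise.

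\begin{definition}[Symbols of bounded $\varphi$-variation]
A \emph{gauge} is a function $\varphi:[0,2]\to[0,\infty)$ such that $\varphi(0)=0$ and $\varphi(t)/t$ is positive and nondecreasing on $(0,2]$. Write $m\in V_\varphi$ if $|m|\le1$ and
\[
\sum_{k=1}^N\varphi\big(|m(\xi_k)-m(\xi_{k-1})|\big)\le1
\]
whenever $\xi_0<\dots<\xi_N$ lie in one of the intervals $\pm(2^j,2^{j+1})$. For $\varphi(t)=t^q$ the class is denoted by $V_q$. Our model gauges are
\[
\varphi_0(t)=t^2,\qquad \varphi_a(t)=t^2\big(a+\log(2/t)\big)^a,\quad a>0.
\]
\end{definition}

\begin{definition}[Modular estimates]
Let $\mathrm Y_r(t)=t\log^r(e+t)$. The operator $\T_m$ has the \emph{$L(\log L)^r$ modular estimate} if
\begin{equation}\label{e:mod}
\big|\{x\in\R:|\T_mf(x)|>\lambda\}\big|\le C\int_\R\mathrm Y_r\Big(\frac{|f|}\lambda\Big)
\end{equation}
for all $\lambda>0$ and all bounded, compactly supported $f$. By convexity of $\mathrm Y_r$, this implies that $\T_m$ maps $L(\log L)^r(0,1)$ into $L^{1,\infty}(0,1)$.
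\end{definition}

The class $V_1$ is that of Marcinkiewicz. Coifman, Rubio de Francia and Semmes \cite{CRS} proved that $V_2$ multipliers are bounded on $L^p(\R)$ for all $1<p<\infty$. This is false for $V_q$ with $q>2$, by examples of Hirschman \cite{H}. Tao and Wright \cite{TW} found the sharp endpoint behavior below the critical exponent: for $q<2$, multipliers in $V_q$ map the real Hardy space $H^1$ and, locally, $L\sqrt{\log L}$ into $L^{1,\infty}$. To our knowledge, it has remained undecided since then whether either estimate holds for $V_2$. The case $a=0$ of our first theorem says that neither does.

\begin{theorem}\label{t:A}
Let $a\ge0$. The following are equivalent.
\begin{itemize}
\item[1.] $\T_m$ maps $H^1(\R)$ into $L^{1,\infty}(\R)$ for every $m\in V_{\varphi_a}$.
\item[2.] $\T_m$ maps $L\sqrt{\log L}(0,1)$ into $L^{1,\infty}(0,1)$ for every $m\in V_{\varphi_a}$.
\item[3.] $a>1$.
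\end{itemize}
\end{theorem}

\subsection{Main results}
Theorem \ref{t:A} is the combination of the next two statements. The first applies to arbitrary gauges.

\begin{theorem}\label{t:B}
Suppose that the gauge $\varphi$ satisfies
\begin{equation}\label{e:dini}
\int_0^1\frac{t}{\varphi(t)}\dd t<\infty .
\end{equation}
Then, uniformly over $m\in V_\varphi$, the operator $\T_m$ maps $H^1(\R)$ into $L^{1,\infty}(\R)$ and has the $L\sqrt{\log L}$ modular estimate.
\end{theorem}

\begin{theorem}\label{t:C}
There is a symbol $m$, belonging to $V_{\varphi_a}$ for all $0\le a\le1$, such that $\T_m$ maps neither $H^1(\R)$ into $L^{1,\infty}(\R)$ nor $L\sqrt{\log L}(0,1)$ into $L^{1,\infty}(0,1)$.
\end{theorem}

The proof of Theorem \ref{t:B} also yields a substitute estimate for $V_2$.

\begin{theorem}\label{t:D}
Let $r>1$. Uniformly over $m\in V_2$, the operator $\T_m$ has the $L(\log L)^r$ modular estimate.
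\end{theorem}

\begin{remark}
Two questions are left open. We do not decide whether \eqref{e:mod} holds on $V_2$ for $\frac12<r\le1$. Also, the necessity of \eqref{e:dini} is proved on the scale $\varphi_a$, and not for every gauge.
\end{remark}

\subsection{Earlier work and the role of the projection lemma}
The theorem of \cite{TW} is proved for the atomic class $R_2$ of \cite{CRS}, generated by step functions with square summable heights on each dyadic interval. It has been extended to higher order lacunary sets in \cite{BCPV} and to several parameters in \cite{BP}. Sparse and weighted bounds for related atomic classes, on general singular sets, are obtained in \cite{BCDFPV}.

Variation classes are brought into this theory by the decomposition of \cite{CRS}. It writes $m\in V_\varphi$ as a sum of \emph{levels}, the $l$-th having $O(1/\varphi(2^{-l}))$ steps of height $O(2^{-l})$ on each dyadic interval. Adding the $R_2$ norms of the levels requires
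\[
\sum_{l\ge0}\Big(\frac{4^{-l}}{\varphi(2^{-l})}\Big)^{\frac12}<\infty,
\]
which for $\varphi_a$ means $a>2$. Condition \eqref{e:dini} is the convergence of the same series without the square root.

Our starting point is the projection lemma of Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and Vitturi \cite{BCDFPV}, which has an antecedent in the multi-frequency decomposition of Nazarov, Oberlin and Thiele \cite{NOT}. On a stopping interval, a function is replaced by its projection onto the frequencies near the singular set, and Zygmund's inequality controls this projection in $L^2$. A symbol in $V_\varphi$ may be singular everywhere, so we make one projection for each level. These projections are nested, and one application of Zygmund's inequality controls a weighted square sum of all of them. This is what removes the square root. Estimating the bad part of a Calder\'on--Zygmund decomposition in $L^2$ is an idea of C.~Fefferman \cite{F}.

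The counterexample shows that the square sum is a real loss. Each point of the input sends mass to many spatial scales, through disjoint groups of dyadic frequency intervals, so that the costs add in $\ell^2$. A typical point of the output receives mass from many scales in one and the same frequency interval, and these contributions add in $\ell^1$. Quadratic phases as in \cite{H} keep the variation bounded. The passage from vector-valued to scalar examples by lacunary modulations is in the spirit of \cite{TW}. A different borderline statement, Rubio de Francia's weighted conjecture, was recently disproved in \cite{SS,K}. Products of rescaled periodic functions also occur in \cite{SS}; we use no result from these papers.

\subsection*{Structure of the article}
Section \ref{s:not} collects background and constructs the levels of a symbol. Section \ref{s:proj} contains the projection lemma. Section \ref{s:stop} sums it over a stopping collection and proves Theorems \ref{t:B} and \ref{t:D}. Section \ref{s:tree} contains the tree construction, from which Theorem \ref{t:C} is deduced in Section \ref{s:C}.

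\section{Notation and background material}\label{s:not}

\subsection{Recurring notation}
We write $\e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)\e(-x\xi)\dd x$. The Hardy--Littlewood maximal operator is $\M$. For an interval $Q$ with center $c_Q$, set
\[
\varpi_Q(x)=1+\frac{|x-c_Q|}{|Q|},
\]
and let $\|b\|_{r,Q}$ be the Luxemburg norm associated with $\mathrm Y_r$ and the measure $\mathrm dx/|Q|$ on $Q$. Implied constants may depend on $\varphi$ and $r$ up to Section \ref{s:stop}, and are absolute afterwards.

\subsection{Packing, and the inequalities of Zygmund and Paley}
The first lemma is a form of Kolmogorov's inequality.

\begin{lemma}\label{l:pack}
Let $\gamma_I\ge0$ be indexed by the standard dyadic intervals $I$, with $\sum_{I\subset J}\gamma_I\le\lambda|J|$ for all dyadic $J$. Then, for $H\ge0$,
\[
\sum_I\gamma_I\inf_I(\M H)^{\frac12}\lesssim\Big(\lambda\|H\|_1\sum_I\gamma_I\Big)^{\frac12}.
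\]
\end{lemma}

\begin{proof}
The sum of the $\gamma_I$ with $\inf_I\M H>t^2$ is at most $\lambda|\{\M H>t^2\}|\lesssim\lambda\|H\|_1t^{-2}$. It is also at most $\sum_I\gamma_I$. Integrate the smaller of the two bounds over $t>0$.
\end{proof}

For $D>0$ define
\[
\ZZ_D(b)=\Big(\|b\|_1^2+\sum_{j:\,2^jD\ge1}\ \sup_{2^j\le|\xi|\le2^{j+1}}|\widehat b(\xi)|^2\Big)^{\frac12}.
\]

\begin{lemma}\label{l:ZP}
We have $\ZZ_D(b)\lesssim\|b\|_{H^1}$. If $\supp b\subset Q$, then $\ZZ_{|Q|}(b)\lesssim|Q|\,\|b\|_{\frac12,Q}$.
\end{lemma}

\begin{proof}
Let $\Delta_j$ be a smooth Littlewood--Paley projection whose symbol equals $1$ for $2^j\le|\xi|\le2^{j+1}$. The $j$-th supremum is at most $\|\Delta_jb\|_1^2$, and
\[
\Big(\sum_j\|\Delta_jb\|_1^2\Big)^{\frac12}\le\Big\|\Big(\sum_j|\Delta_jb|^2\Big)^{\frac12}\Big\|_1\lesssim\|b\|_{H^1}.
\]

For the second claim, rescale to $Q=[0,1]$. Zygmund's inequality \cite[Chapter XII, Theorem 7.6]{Z} states that $(\sum_j|\widehat g(n_j)|^2)^{1/2}\lesssim\|g\|_{\frac12,[0,1]}$ for a lacunary sequence of integers $n_j$, with a constant depending only on the lacunarity ratio. Choose frequencies $\xi_j$ attaining the suprema and write $\xi_j=n_j+\vartheta_j$, with $n_j\in\Z$ and $0\le\vartheta_j<1$. The $n_j$ split into boundedly many lacunary sequences of ratio at least $2$, and
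\[
\widehat b(\xi_j)=\sum_{k\ge0}\frac{(-2\pi i\vartheta_j)^k}{k!}\,\widehat{x^kb}(n_j).
\]
Apply Zygmund's inequality to each $x^kb$ and sum in $k$.
\end{proof}

\subsection{The levels of a symbol}\label{ss:lev}
Fix $m\in V_\varphi$. On each interval $\pm(2^j,2^{j+1})$, the $\varphi$-variation of $m$ from the left endpoint up to $\xi$ is a nondecreasing function of $\xi$ with values in $[0,1]$. Let $\mu$ be the sum of the corresponding Stieltjes measures, together with an atom of mass $\varphi(2)$ at each point $\pm2^j$. Since variation is superadditive,
\begin{equation}\label{e:control}
\varphi\big(|m(\xi)-m(\eta)|\big)\le\mu([\xi,\eta])\quad\text{for }\xi<\eta,\qquad \mu\big(\pm[2^j,2^{j+1}]\big)\lesssim1 .
\end{equation}
For integers $l\ge0$ set
\[
\kappa_l=\varphi(2^{-l}),\qquad r_l(\xi)=\sup\big\{r\ge0:\mu\big((\xi-r,\xi+r)\big)\le\kappa_l\big\}.
\]
Then $\kappa_{l+1}\le\kappa_l/2$, and \eqref{e:dini} is equivalent to $\sum_l4^{-l}/\kappa_l<\infty$. The function $r_l$ is finite and $1$-Lipschitz, and it can vanish only at $0$ and at atoms of $\mu$. By \eqref{e:control}, $m$ oscillates by at most $2^{-l}$ on $(\xi-r_l(\xi),\xi+r_l(\xi))$.

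Where $r_l(\xi)>0$, let $m^{(l)}(\xi)$ be the average of $m$ over the interval of length $r_l(\xi)$ centered at $\xi$. On $\{r_l>0\}$ this function is locally Lipschitz, and
\begin{equation}\label{e:approx}
|m^{(l)}-m|\le2^{-l},\qquad |(m^{(l)})'|\lesssim2^{-l}/r_l\quad\text{a.e.}
\end{equation}
To see the second bound near a point $\xi_0$, subtract $m(\xi_0)$ from $m$ before averaging. The integrand is then at most $2^{-l}$, and the endpoints of the interval are $\frac32$-Lipschitz in $\xi$. With $m^{(-1)}=0$, the \emph{levels} $m_l=m^{(l)}-m^{(l-1)}$ satisfy
\begin{equation}\label{e:levels}
\|m_l\|_\infty\lesssim2^{-l},\qquad m=\sum_{l\ge0}m_l\quad\text{a.e.}
\end{equation}

\section{Projection at all levels}\label{s:proj}

Keep the notation of \S\ref{ss:lev}, and fix positive weights $\tau_l$ with
\begin{equation}\label{e:tau}
\sum_{l\ge0}\frac{4^{-l}}{\tau_l}\lesssim1 .
\end{equation}
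For $D>0$ put $\mu_D(\xi)=\mu([\xi-3/D,\xi+3/D])$, and define
\[
W_D(\xi)=\sum_{l:\,\kappa_l<\mu_D(\xi)}\tau_l,\qquad
[b]_D=\sup_{\zeta\in\R}\frac1{1+D|\zeta|}\Big(\frac1D\int_\R|\widehat b(\xi+\zeta)|^2W_D(\xi)\dd\xi\Big)^{\frac12}.
\]

\subsection{The projection lemma}

\begin{lemma}[Projection]\label{l:proj}
Let $Q$ be an interval of length $D$, and let $b\in L^2(\R)$ be supported in $3Q$. There is a decomposition
\[
\T_mb=\sum_{l\ge0}\T_{m_l}g_l+u+v
\]
in which $\supp v\subset5Q$ and
\begin{equation}\label{e:proj}
\sum_{l\ge0}\tau_l\|\varpi_Qg_l\|_2^2\lesssim D[b]_D^2,\qquad \|u\|_1\lesssim D[b]_D .
\end{equation}
\end{lemma}

\begin{proof}
By translation we may take $c_Q=0$. Let $b_1(x)=xb(x)/D$. Then $b_1=\eta(\cdot/D)b$ for a fixed $\eta\in C_c^\infty(\R)$, so Minkowski's inequality gives $[b_1]_D\lesssim[b]_D$. For a bounded Lipschitz symbol $n$, Plancherel's theorem yields
\begin{equation}\label{e:planch}
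\|\varpi_Q\T_nb\|_2\lesssim\|n\widehat b\|_2+\|n\widehat{b_1}\|_2+D^{-1}\|n'\widehat b\|_2 .
\end{equation}

Choose $0\le\theta\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\theta(\cdot-k)=1$, and set $\theta_k(\xi)=\theta(D\xi-k)$. Let $\omega_k=(\frac{k-2}D,\frac{k+2}D)$ and define
\[
\Theta_l=\sum_{k:\,\kappa_l<\mu(\omega_k)}\theta_k,\qquad g_l=\T_{\Theta_l}b .
\]
On $\supp\theta_k$ we have $\mu_D\ge\mu(\omega_k)$. Hence $\sum_l\tau_l(\Theta_l^2+D^{-2}|\Theta_l'|^2)\lesssim W_D$, and the first bound in \eqref{e:proj} follows from \eqref{e:planch}.

Let $\ell_k$ be the largest $l\ge0$ with $\mu(\omega_k)\le\kappa_l$, and let $\ell_k=-1$ if there is none. If $\mu(\omega_k)=0$, put $\ell_k=\infty$ and $m^{(\infty)}=m$; in this case $m$ is constant on $\omega_k$. By \eqref{e:levels},
\[
m-\sum_{l\ge0}m_l\Theta_l=\widetilde m:=\sum_k\theta_km^{(\ell_k)}\quad\text{a.e.}
\]
If $0\le\ell_k<\infty$, then $r_{\ell_k}\ge1/D$ on $\supp\theta_k$. Thus $\widetilde m$ is locally Lipschitz. Since $\sum_k\theta_k'=0$, estimate \eqref{e:approx} gives
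\[
|\widetilde m'|\le\sum_k|\theta_k'|\,|m^{(\ell_k)}-m|+\sum_k\theta_k|(m^{(\ell_k)})'|\lesssim D\sum_k2^{-\ell_k}\one_{\supp\theta_k}.
\]
When $\ell_k<\infty$, we have $W_D\ge\tau_{\ell_k+1}\gtrsim4^{-\ell_k}$ on $\supp\theta_k$, by \eqref{e:tau}. Therefore $|\widetilde m'|\lesssim DW_D^{1/2}$, and so
\begin{equation}\label{e:der}
\|\widetilde m'(\cdot-\zeta)\,\widehat b\|_2\lesssim D^{\frac32}(1+D|\zeta|)[b]_D,\qquad\zeta\in\R .
\end{equation}
The same bound holds with $b_1$ in place of $b$ on the left side.

Let $\rho\in C_c^\infty(-1,1)$ satisfy $\rho(0)=1$, and let $\psi$ be the Fourier transform of $\rho(\cdot/D)$. Put
\[
v=\T_{\widetilde m*\psi}b,\qquad u=\T_nb,\qquad n=\widetilde m-\widetilde m*\psi .
\]
The kernel of $\T_{\widetilde m*\psi}$ is supported in $[-D,D]$, so $\supp v\subset5Q$. As $\int\psi=1$,
\[
n(\xi)=\int_\R\int_0^1\zeta\psi(\zeta)\,\widetilde m'(\xi-t\zeta)\dd t\dd\zeta,\qquad n'=\widetilde m'-\widetilde m'*\psi .
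\]
Minkowski's inequality, \eqref{e:der} and \eqref{e:planch} now give $\|\varpi_Qu\|_2\lesssim D^{1/2}[b]_D$. Finally, $\|u\|_1\lesssim D^{1/2}\|\varpi_Qu\|_2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Control of the projections}
We use two choices of weights. Both satisfy \eqref{e:tau}.

\begin{lemma}\label{l:zyg}
\begin{itemize}
\item[(i)] If \eqref{e:dini} holds and $\tau_l=\kappa_l$, then $[b]_D\lesssim\ZZ_D(b)/D$.
\item[(ii)] If $\varphi(t)=t^2$, $r>1$ and $\tau_l=4^{-l}(1+l)^{2r-1}$, then $[b]_{|Q|}\lesssim\|b\|_{r,Q}$ for $b$ supported in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=\min(1,\mu_D)$. We first show, for every gauge, that
\begin{equation}\label{e:w}
\frac1D\int_\R|\widehat b(\xi+\zeta)|^2w(\xi)\dd\xi\lesssim\log(2+D|\zeta|)\,\frac{\ZZ_D(b)^2}{D^2}.
\end{equation}
The region $|\xi|\le10/D$ contributes $O(\|b\|_1^2/D^2)$. By Fubini's theorem, the rest is at most
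\[
\frac6{D^2}\int_{|\eta|\ge7/D}\ \sup_{|\xi-\eta|\le3/D}|\widehat b(\xi+\zeta)|^2\dd\mu(\eta).
\]
Split this integral into the regions $2^j\le|\eta|<2^{j+1}$, each of mass $O(1)$. If $2^j\ge2(|\zeta|+3/D)$, then $2^{j-1}\le|\xi+\zeta|\le2^{j+2}$, so these regions contribute $O(\ZZ_D(b)^2)$ to the integral in total. There are $O(\log(2+D|\zeta|))$ other regions, each contributing $O(\|b\|_1^2)$. This proves \eqref{e:w}.

In case (i), the geometric decay of $\kappa_l$ gives $W_D\lesssim w$, and we are done.

In case (ii), let $D=|Q|$. We have $W_D\lesssim w\log^{2r-1}(2/w)$, and hence
\[
W_D\lesssim(w+\beta)\log^{2r-1}(2/\beta),\qquad0<\beta\le1 .
\]
Suppose first that $|b|\le\one_E$, where $E\subset Q$ and $|E|\le\beta D$. Then $\|b\|_{\frac12,Q}\lesssim\beta\log^{1/2}(2/\beta)$ and $\|\widehat b\|_2^2\le\beta D$. By \eqref{e:w} and Lemma \ref{l:ZP}, we obtain $[b]_D\lesssim\beta\log^r(2/\beta)$.

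For general $b$, let $b^*$ be its decreasing rearrangement with respect to $\mathrm dx/|Q|$. Partition $Q$ into sets $E_k$, $k\ge0$, with $|E_k|=2^{-k-1}D$ and $|b|\le b^*(2^{-k-1})$ on $E_k$. Then
\[
[b]_D\lesssim\sum_{k\ge0}b^*(2^{-k-1})2^{-k}(k+1)^r\lesssim\int_0^1b^*(t)\log^r(e/t)\dd t .
\]
The last integral is a standard equivalent norm for $\|b\|_{r,Q}$; see \cite[Chapter 4]{BS}.
\end{proof}

\section{Stopping collections and proofs of Theorems \ref{t:B} and \ref{t:D}}\label{s:stop}

\subsection{A stopping collection estimate}

\begin{proposition}\label{p:stop}
Assume \eqref{e:tau}. Let $\mathcal Q$ be a finite collection of pairwise disjoint dyadic intervals. For $Q\in\mathcal Q$, let $b_Q\in L^2(\R)$ be supported in $3Q$, with $[b_Q]_{|Q|}\lesssim\lambda$. Then
\[
\Big|\Big\{\Big|\T_m\sum_{Q\in\mathcal Q}b_Q\Big|>\lambda\Big\}\Big|\lesssim\sum_{Q\in\mathcal Q}|Q| .
\]
\end{proposition}

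\begin{proof}
Apply Lemma \ref{l:proj} to each $b_Q$, obtaining $g_{l,Q}$, $u_Q$ and $v_Q$. The $v_Q$ vanish outside $\bigcup5Q$, and $\sum\|u_Q\|_1\lesssim\lambda\sum|Q|$. By Chebyshev's inequality it is enough to show that
\[
G=\sum_{Q\in\mathcal Q}\sum_{l\ge0}\T_{m_l}g_{l,Q}\qquad\text{satisfies}\qquad\|G\|_2\lesssim\lambda\Big(\sum_{Q\in\mathcal Q}|Q|\Big)^{\frac12}.
\]
Let $\|h\|_2=1$ and set $H=\sum_l\tau_l^{-1}|\T_{m_l}^*h|^2$. By \eqref{e:levels} and \eqref{e:tau}, $\|H\|_1\lesssim1$. Cauchy--Schwarz in $(x,l)$ and \eqref{e:proj} give
\[
|\langle G,h\rangle|\le\sum_Q\Big(\sum_l\tau_l\|\varpi_Qg_{l,Q}\|_2^2\Big)^{\frac12}\Big(\int_\R\frac H{\varpi_Q^2}\Big)^{\frac12}\lesssim\lambda\sum_Q|Q|\inf_Q(\M H)^{\frac12}.
\]
Lemma \ref{l:pack} with $\gamma_Q=|Q|$ completes the proof.
\end{proof}

\subsection{The modular estimates}
For Theorem \ref{t:B}, take $r=\frac12$ and the weights of Lemma \ref{l:zyg}(i). For Theorem \ref{t:D}, take $r>1$ and the weights of Lemma \ref{l:zyg}(ii). In either case, Lemmas \ref{l:ZP} and \ref{l:zyg} show that $[b]_{|Q|}\lesssim\|b\|_{r,Q}$ when $\supp b\subset Q$.

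Given $f$ and $\lambda$, let $\mathcal Q$ consist of the maximal dyadic intervals on which the average of $\mathrm Y_r(|f|/\lambda)$ exceeds $1$. Then
\[
\sum_{Q\in\mathcal Q}|Q|\le\int_\R\mathrm Y_r(|f|/\lambda),\qquad\|f\|_{r,Q}\le2\lambda\quad\text{for }Q\in\mathcal Q .
\]
Proposition \ref{p:stop} applies to $b_Q=f\one_Q$. If $\mathcal Q$ is infinite, apply it to finite subcollections and pass to the limit in $L^2$. The remainder $f_0=f-\sum b_Q$ satisfies $|f_0|\le\lambda$ a.e., so $\|\T_mf_0\|_2^2\le\lambda\|f\|_1$. Together these bounds prove \eqref{e:mod}.

\subsection{The Hardy space estimate}
Use the weights of Lemma \ref{l:zyg}(i). Finite linear combinations of $L^2$-atoms are dense in $H^1$, and on them the $H^1$ norm is equivalent to the infimum of the coefficient sums over \emph{finite} atomic decompositions \cite[Theorem 3.1]{MSV}. It therefore suffices to consider a finite sum
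\[
f=\sum_I\gamma_Ia_I,\qquad\gamma_I\ge0,\qquad\sum_I\gamma_I\lesssim\|f\|_{H^1},
\]
where $I$ is dyadic, $\supp a_I\subset3I$, $\int a_I=0$ and $\|a_I\|_2\le|I|^{-1/2}$.

Let $\mathcal Q$ consist of the maximal dyadic $Q$ with $\sum_{I\subset Q}\gamma_I>\lambda|Q|$, and put $b_Q=\sum_{I\subset Q}\gamma_Ia_I$. Then $\sum|Q|\lesssim\|f\|_{H^1}/\lambda$. By maximality, $\|b_Q\|_{H^1}\lesssim\lambda|Q|$. Lemmas \ref{l:ZP} and \ref{l:zyg} give $[b_Q]_{|Q|}\lesssim\lambda$, so Proposition \ref{p:stop} applies.

The coefficients appearing in $f_0=f-\sum b_Q$ satisfy the packing condition of Lemma \ref{l:pack}. Since $|\langle a_I,h\rangle|\lesssim\inf_I(\M(|h|^2))^{1/2}$, that lemma and duality give $\|f_0\|_2^2\lesssim\lambda\|f\|_{H^1}$. We conclude that $|\{|\T_mf|>2\lambda\}|\lesssim\|f\|_{H^1}/\lambda$. This completes the proofs of Theorems \ref{t:B} and \ref{t:D}.

\section{A vector-valued counterexample}\label{s:tree}

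Set $\phi(t)=t^2\log(e+1/t)$. Let $\XX$ be a finite, linearly ordered set of variables. We order $\Z^\XX$ lexicographically, the \emph{last} variable being the most significant. The $\phi$-variation of a function on $\Z^\XX$ is taken along increasing sequences in this order. Tori carry their Haar probability measure, and $\Phi_R$ is the product of the Fej\'er kernels of degree $R$ on $\TT^\XX$.

\begin{proposition}\label{p:tree}
For every $A>0$ there exist a finite ordered set $\XX$, a finite set $J$, symbols $m_j:\Z^\XX\to\mathbb C$ for $j\in J$, a probability measure $\nu$ on $\TT^\XX$, and Borel functions $w_j$ with $\sum_j|w_j|^2\le1$, such that the following hold.
\begin{itemize}
\item[(a)] The supremum and the $\phi$-variation of each $m_j$ are bounded by an absolute constant. Moreover $m_j(k)=0$ if all coordinates of $k$ are sufficiently large in modulus.
\item[(b)] For all large $R$, the polynomials $G_j=(w_j\nu)*\Phi_R$ satisfy
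\[
\Big|\Big\{\sum_{j\in J}|\T_{m_j}G_j|^2>A^2\Big\}\Big|\ge10^{-5}.
\]
\end{itemize}
\end{proposition}

\subsection{Building blocks}
For $i\ge1$, let $B_i$ be the least odd integer exceeding $10^4(i+1)^2$, and let
\[
\eps_i=\big((i+1)\log(i+1)\big)^{-\frac12}.
\]
Then $\prod_i(1-B_i^{-1})\ge\frac12$ and $\sum_i\eps_i^2=\infty$. Writing $B=B_i$, define on $\TT$
\[
u_{i,0}=\sqrt2\sum_{b=0}^{B-1}\e(b^2/B)\one_{[\frac bB,\frac{2b+1}{2B})},\qquad u_{i,1}=u_{i,0}\Big(\cdot-\frac1{2B}\Big).
\]
The sets $S_{i,d}=\{u_{i,d}\ne0\}$, $d=0,1$, partition $\TT$, and $\|u_{i,d}\|_2=1$. Quadratic Gauss sums modulo the odd integer $B$ have modulus $\sqrt B$, whence
\[
|\widehat{u_{i,d}}(k)|^2=\frac1{2B}\Big(\frac{\sin(\pi k/2B)}{\pi k/2B}\Big)^2 .
\]
Let $c_{i,d}(k)=\widehat{u_{i,d}}(k)\one_{|k|\le B^2}$. The last formula shows that $c=c_{i,d}$ satisfies
\begin{equation}\label{e:c}
\begin{gathered}
|c(k)|^2\le\frac1B,\qquad1-\frac1B\le\sum_k|c(k)|^2\le1,\\
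|c(k)|^2\ge\frac1{5B}\ \text{ if }|k|\le B,\qquad|c(k)|^2\ge B^{-6}\ \text{ if }c(k)\ne0 .
\end{gathered}
\end{equation}
Finally, let $\sigma_i(k)=\e(-k/2B)(1-|k|/B)_+$. Then
\begin{equation}\label{e:sigma}
|\sigma_i(k+1)-\sigma_i(k)|\lesssim\frac1B,\qquad
\langle\T_{\sigma_i}u_{i,0},u_{i,1}\rangle=\sum_{|k|\le B}\Big(1-\frac{|k|}B\Big)|\widehat{u_{i,0}}(k)|^2\ge\frac15 .
\end{equation}

\subsection{The tree and the symbols}
Fix $n$. Let $J$ be the set of binary words of length $n$, called \emph{leaves}. A \emph{node} is a word $v$ of length less than $n$, and its \emph{height} is $n$ minus its length. Attach two variables $t_v,s_v$ to each node. Let $\XX_v$ consist of the variables of $v$ and of its descendants, so that $\XX_v$ is empty for a leaf. Order $\XX_v$ recursively: first $t_v$, then $s_v$, then $\XX_{v0}$, then $\XX_{v1}$. Let $\XX$ be this ordered set for the root.

Once a leaf $j$ is fixed, let $v_i$ be its ancestor of height $i$. Let $d_i\in\{0,1\}$ be the letter that follows $v_i$ in $j$, and abbreviate
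\[
s_i=s_{v_i},\qquad k_i=k_{s_i},\qquad u_i=u_{i,d_i},\qquad c_i=c_{i,d_i}.
\]
The variables $s_n,\dots,s_1$ occur in this order in $\XX$. Define
\begin{equation}\label{e:mj}
m_j=\sum_{i:\,d_i=1}m_{j,i},\qquad m_{j,i}(k)=\eps_i\,\sigma_i(k_i)\prod_{l<i}c_l(k_l)\prod_x\one_{\{k_x=0\}},
\end{equation}
where $x$ runs over the variables that come after $s_i$, other than $s_{i-1},\dots,s_1$.

\begin{lemma}\label{l:var}
The symbols \eqref{e:mj} have property \textup{(a)}.
\end{lemma}

\begin{proof}
Clearly $m_j(k)=0$ if every coordinate of $k$ exceeds $B_n$ in modulus. An \emph{$i$-cell} is a subset of $\Z^\XX$ obtained by fixing all coordinates after $s_i$ in such a way that the two products in \eqref{e:mj} do not vanish. It is an interval for our order. Its \emph{weight} is $p=\prod_{l<i}|c_l(k_l)|^2$, and the weights of the $i$-cells add up to at most $1$. By \eqref{e:c},
\begin{equation}\label{e:weight}
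\log(e/p)\lesssim\eps_i^{-2},
\end{equation}
and the weights of the cells containing a given point decrease at least by a factor of $2$ from one height to the next. In particular $|m_j|\lesssim1$.

An $i$-cell is divided into consecutive \emph{subcells} according to the value of $k_i$. A \emph{step} of the cell is the passage from $k_i=b$ to $k_i=b+1$, where $-B_i\le b<B_i$. The function $m_{j,i}$ vanishes outside the $i$-cells, and also before the first and after the last step of each. It changes only at the steps, each time by $O(\eps_i\sqrt p/B_i)$.

Let $\mu_0$ be the measure on $\Z^\XX$ giving mass $\prod_{l=1}^n|c_l(k_l)|^2$ to each $k$ whose coordinates other than $k_1,\dots,k_n$ vanish. Its total mass is at most $1$. By \eqref{e:c}, each subcell with $|k_i|\le B_i$ has mass at least $p/(10B_i)$.

Let $k<k'$, and let $y$ be the $\mu_0$-mass of the open interval between them. Consider an $i$-cell of weight $p$ containing $k$ or $k'$, and suppose that $N$ of its steps lie between $k$ and $k'$. Then $N\le2B_i$. If $N\ge1$, the interval contains $N-1$ whole subcells, so $(N-1)p\le10B_iy$. The contribution of this cell to $|m_j(k)-m_j(k')|$ is therefore at most a constant times
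\begin{equation}\label{e:two}
\frac{\eps_i\sqrt p\,N}{B_i}\lesssim\eps_i\min\Big(\sqrt p,\frac y{\sqrt p}\Big)+\frac{\eps_i\sqrt p}{B_i}\one_{N\ge1}.
\end{equation}
No other cell contributes.

Sum \eqref{e:two} over the cells containing $k$, and then over those containing $k'$. For the first terms, use \eqref{e:weight} and split according to whether $p\le y$ or $p>y$. In the latter case use $\log(e/y)\le\log(e/p)(1+\log(p/y))$. The geometric decay of the weights shows that their sum is $O((y/\log(e/y))^{1/2})$, and $\phi$ of this quantity is $O(y)$.

The second terms decay geometrically in $i$, so their sum is bounded by a constant times the largest one. By \eqref{e:weight}, $\phi(\eps_i\sqrt p/B_i)\lesssim p/B_i^2$. Since $\phi$ is doubling, we have proved
\[
\phi\big(|m_j(k)-m_j(k')|\big)\lesssim y+\sum_{\text{steps between }k\text{ and }k'}\frac p{B_i^2},
\]
where $i$ and $p$ refer to the cell of the step. Adding over the consecutive pairs of an increasing sequence gives at most a constant times $1+\sum_i2/B_i$.
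\end{proof}

\subsection{The input}
Let $\delta_v$ be the Dirac mass at the origin of $\TT^{\XX_v}$, and let $\lambda_v$ be Haar measure there. Define probability measures $\nu_v$ on $\TT^{\XX_v}$ as follows. For a leaf, $\nu_v$ is the unit mass on a point. For a node of height $i$,
\[
\nu_v=\mathrm dt_v\otimes\Big(\one_{S_{i,0}}(s_v)\dd s_v\otimes\nu_{v0}\otimes\delta_{v1}+\one_{S_{i,1}}(s_v)\dd s_v\otimes\lambda_{v0}\otimes\nu_{v1}\Big).
\]
Let $\nu$ be the measure of the root. Set $E=\sum_{i\le n}\eps_i^2$ and
\[
w_j=E^{-\frac12}\sum_{i:\,d_i=1}w_{j,i},\qquad w_{j,i}=\eps_i2^{-\frac n2}u_{i,0}(s_i)\prod_{l>i}u_l(s_l).
\]

Each point of $\TT^\XX$ determines a path from the root: from a node $v$ of height $i$, move to $vd$ if $s_v\in S_{i,d}$. At this point, $w_{j,i}\ne0$ exactly when the path follows $j$ down to $v_i$ and then turns to $v_i0$. For each $j$ this happens for at most one $i$. For each $i$ it happens for at most $2^{i-1}$ leaves with $d_i=1$, and then $|w_{j,i}|^2=2^{1-i}\eps_i^2$. Hence $\sum_j|w_j|^2\le1$.

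Unwinding the recursion shows that $w_{j,i}\nu$ is $\eps_i2^{-n/2}$ times a tensor product. Its factors are:
\begin{itemize}
\item $u_l(s_l)\dd s_l$ for $l>i$, and $u_{i,0}(s_i)\dd s_i$;
\item Haar measure in all other variables that come before $s_i$;
\item the Dirac mass at $0$ in the variables of $\XX_{v_i1}$, which include $s_l$ and $t_{v_l}$ for $l<i$;
\item a probability measure in the remaining variables.
\end{itemize}

\subsection{The output}
We compute $Y_{j,i,i'}=\T_{m_{j,i'}}(w_{j,i}\nu)$ for $d_i=d_{i'}=1$. The operator $\T_{m_{j,i'}}$ acts as the identity in the variables before $s_{i'}$. Up to the factor $\eps_{i'}$, it acts as $\T_{\sigma_{i'}}$ in $s_{i'}$ and as $\T_{c_l}$ in $s_l$ for $l<i'$, and it integrates out the remaining variables. Let $u_l^\flat$ be the polynomial with Fourier coefficients $c_l$.

If $i'<i$, the variable $t_{v_{i'}}$ is left untouched, so $Y_{j,i,i'}$ is a measure carried by $\{t_{v_{i'}}=0\}$.

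If $i'=i$, we obtain the function
\[
Y_{j,i,i}=\eps_i^22^{-\frac n2}\Big(\prod_{l>i}u_l(s_l)\Big)(\T_{\sigma_i}u_{i,0})(s_i)\prod_{l<i}u_l^\flat(s_l).
\]

If $i'>i$, then $Y_{j,i,i'}$ is $\eps_i\eps_{i'}2^{-n/2}$ times a product of functions of $s_n,\dots,s_1$. These functions are $u_l$ for $l>i'$, then $\T_{\sigma_{i'}}u_{i'}$, then $\T_{c_l}u_l$ for $i<l<i'$, then $\T_{c_i}u_{i,0}$, and finally $u_l^\flat$ for $l<i$. All have $L^2$ norm at most $1$. By \eqref{e:c}, those with $i\le l<i'$ have norm at most $B_l^{-1/2}\le10^{-2}$.

Since $\eps_i$ is decreasing and $\#J=2^n$, it follows that
\begin{equation}\label{e:norms}
\big\|(Y_{j,i,i'})_{j\in J}\big\|_{L^2(\ell^2)}\le\eps_i^2\,100^{-(i'-i)},\qquad i'\ge i,
\end{equation}
where undefined components are zero. Let $Y=(Y_j)_{j\in J}$ with $Y_j=\sum_{i'\ge i}Y_{j,i,i'}$. Then $\|Y\|_{L^2(\ell^2)}\le2E$.

Now let $h_j=2^{-n/2}\prod_{l=1}^nu_l(s_l)$. At each point exactly one $h_j$ is nonzero, and it has modulus $1$. Half of the leaves have $d_i=1$, so \eqref{e:c} and \eqref{e:sigma} give
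\[
\sum_j\langle Y_{j,i,i},h_j\rangle\ge\frac{\eps_i^2}2\cdot\frac15\cdot\prod_{l<i}(1-B_l^{-1})\ge\frac{\eps_i^2}{20}.
\]
Estimating the terms with $i'>i$ by \eqref{e:norms}, we find
\[
\|Y\|_{L^1(\ell^2)}\ge|\langle Y,h\rangle|\ge\frac E{20}-\frac E{99}\ge\frac E{30}.
\]
By Cauchy--Schwarz, $\|Y\|_{\ell^2}>E/60$ on a set of measure at least $120^{-2}$.

The measure $\T_{m_j}(w_j\nu)$ equals $E^{-1/2}Y_j$ plus a finite measure carried by the sets $\{t_v=0\}$. The Fej\'er means of the latter tend to $0$ in $L^1$ outside any neighborhood of these sets. Therefore $\T_{m_j}G_j\to E^{-1/2}Y_j$ in measure as $R\to\infty$. Choose $n$ so large that $\sqrt E>120A$. Then (b) holds, and Proposition \ref{p:tree} is proved.

\section{Proof of Theorem \ref{t:C}}\label{s:C}

\subsection{Scalar examples on a torus}
Fix $A$ and apply Proposition \ref{p:tree}, with an $R$ for which (b) holds. Let $N$ be a large integer. Append to $\XX$ new variables $y_{j,b}$, $j\in J$, $1\le b\le N$, placed after all the old ones. This gives a torus $\TT^d$. Define a symbol $\mathfrak m$ on $\Z^d$ by $\mathfrak m(k,k')=m_j(k)$ if $k'$ is the unit vector of some $y_{j,b}$, and $\mathfrak m=0$ otherwise. Here $k\in\Z^\XX$. For $x\in\TT^\XX$ let
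\begin{align*}
P_1(x,y)&=\sum_{j,b}\e(y_{j,b})G_j(x),\\
P_2(x,y)&=\int_{\TT^\XX}\Phi_R(x-x')\prod_{j,b}\Big(1+\operatorname{Re}\big(w_j(x')\e(y_{j,b})\big)\Big)\dd\nu(x').
\end{align*}
Both are trigonometric polynomials. Since $(\sum_j|G_j|^2)^{1/2}\le\nu*\Phi_R$, we have $\|P_1\|_1\le\sqrt N$.

The polynomial $P_2$ is nonnegative, has mean $1$, and satisfies $\|P_2\|_2^2\le\|\Phi_R\|_2^2e^{N/2}$. For large $N$, Jensen's inequality gives
\[
\int_{\TT^d}\mathrm Y_{\frac12}(P_2)\le\log^{\frac12}\big(e+\|P_2\|_2^2\big)\lesssim\sqrt N .
\]
On the other hand,
\[
\T_{\mathfrak m}P_1=2\T_{\mathfrak m}P_2=\sum_{j,b}\e(y_{j,b})\,\T_{m_j}G_j(x).
\]
For fixed $x$, this sum has $L^4$ and $L^2$ norms in $y$ comparable. By the Paley--Zygmund inequality and (b), there is an absolute $c>0$ such that
\begin{equation}\label{e:large}
\big|\big\{|\T_{\mathfrak m}P_i|>cA\sqrt N\big\}\big|\ge c,\qquad i=1,2.
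\end{equation}

\subsection{Transference to the line}
Number the variables $1,\dots,d$ in their order. Fix a large cube $\mathcal K\subset\Z^d$, centered at the origin and containing the spectra of $P_1$ and $P_2$. For a large integer $K$ put
\[
\pi_K(x)=(Kx,K^2x,\dots,K^dx)\in\TT^d,\qquad\xi(k)=\sum_{l=1}^dk_lK^l .
\]
On $\mathcal K$, the map $k\mapsto\xi(k)$ preserves order and its values are $K$-separated. Define $m_A(\xi)=\mathfrak m(k)$, where $\xi(k)$ is the point of $\xi(\mathcal K)$ nearest to $\xi$, with ties broken to the left.

By (a), $\mathfrak m$ vanishes at both ends of each slice of $\mathcal K$ on which $k'$ is fixed. Thus $m_A$ is supported in the intervals $[\frac12K^l,2K^l]$ corresponding to the variables $y_{j,b}$. For large $K$, each dyadic interval $\pm(2^j,2^{j+1})$ meets at most one of them. Hence the $\phi$-variation of $m_A$ on each dyadic interval is $O(1)$.

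Carry out this construction for $A=1,2,\dots$, with $K=K_A$ increasing rapidly, and let $m=\sum_Am_A$. We may arrange that different $m_A$ occupy different dyadic intervals. We may also arrange that, at stage $A$,
\begin{equation}\label{e:const}
m(\xi)=\mathfrak m(k)\qquad\text{whenever }k\in\mathcal K\setminus\{0\}\text{ and }|\xi-\xi(k)|\le K/4 .
\end{equation}
On $(0,2]$ we have $\varphi_a\lesssim\phi$ uniformly for $0\le a\le1$, and $\varphi_a(\delta t)\le\delta\varphi_a(t)$ for $\delta\le1$. So a small constant multiple of $m$ lies in all these classes $V_{\varphi_a}$.

It remains to test $\T_m$. By the Riemann--Lebesgue lemma,
\[
\int_\R\chi\,(\Psi\circ\pi_K)\longrightarrow\int_\R\chi\int_{\TT^d}\Psi\qquad\text{as }K\to\infty,
\]
for $\chi\in L^1(\R)$ and continuous $\Psi$. The estimates below hold once $K_A$ is large enough, independently of the later choices.

First take a Schwartz function $\chi$ with $\supp\widehat\chi\subset[-1,1]$ and $|\chi|\ge1$ on $[0,1]$. Let $f=\chi\,(P_1\circ\pi_K)$. Its spectrum lies in $(0,\infty)$, so $\|f\|_{H^1}\lesssim\|f\|_1\lesssim\sqrt N$. By \eqref{e:const},
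\[
\T_mf=\chi\,\big((\T_{\mathfrak m}P_1)\circ\pi_K\big),
\]
and \eqref{e:large} gives $\|\T_mf\|_{L^{1,\infty}}\gtrsim A\sqrt N$.

Next take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac14,\frac34]$. Let $f=\chi\,(P_2\circ\pi_K)$, so that $\|f\|_{\frac12,[0,1]}\lesssim\sqrt N$. Expand $P_2$ in its Fourier series. By \eqref{e:const} and Plancherel's theorem, the terms with $k\ne0$ contribute $o(1)$, as $K\to\infty$, to the $L^2$ norm of
\[
\T_mf-\chi\,\big((\T_{\mathfrak m}P_2)\circ\pi_K\big).
\]
The term $k=0$ contributes $\|\T_m\chi\|_2\lesssim1$. By \eqref{e:large} and Chebyshev's inequality, $\|\T_mf\|_{L^{1,\infty}(0,1)}\gtrsim A\sqrt N$ for large $A$.

In both cases the ratio of the output norm to the input norm is at least a constant times $A$. Since $A$ is arbitrarily large, Theorem \ref{t:C} follows.

\begin{thebibliography}{99}

\bibitem{BCDFPV} O.~Bakas, V.~Ciccone, F.~Di~Plinio, M.~Fraccaroli, I.~Parissis and M.~Vitturi, \emph{Singular multipliers on multiscale Zygmund sets}, arXiv:2406.17521.

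\bibitem{BCPV} O.~Bakas, V.~Ciccone, I.~Parissis and M.~Vitturi, \emph{Endpoint estimates for higher order Marcinkiewicz multipliers}, preprint, 2024.

\bibitem{BP} O.~Bakas and I.~Parissis, \emph{Endpoint estimates for multiparameter multipliers of Marcinkiewicz type}, arXiv:2607.21153.

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.

\bibitem{CRS} R.~Coifman, J.~L.~Rubio de Francia and S.~Semmes, \emph{Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 351--354.

\bibitem{F} C.~Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{H} I.~I.~Hirschman, Jr., \emph{On multiplier transformations}, Duke Math. J. \textbf{26} (1959), 221--242.

\bibitem{K} S.~Kr\'ol, \emph{A counterexample to the weighted endpoint estimate for the Rubio de Francia square function}, arXiv:2612.02871.

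\bibitem{MSV} S.~Meda, P.~Sj\"ogren and M.~Vallarino, \emph{On the $H^1$--$L^1$ boundedness of operators}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2921--2931.

\bibitem{NOT} F.~Nazarov, R.~Oberlin and C.~Thiele, \emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{SS} V.~Shakhmurov and R.~Shahmurov, \emph{A counterexample to Rubio de Francia's weighted Littlewood--Paley conjecture}, arXiv:2611.36754.

\bibitem{TW} T.~Tao and J.~Wright, \emph{Endpoint multiplier theorems of Marcinkiewicz type}, Rev. Mat. Iberoamericana \textbf{17} (2001), 521--558.

\bibitem{Z} A.~Zygmund, \emph{Trigonometric series}, Vols. I, II, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
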